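\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\def\e{\epsilon}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\J{\mathcal{J}}
\def\W{\mathcal{W}}
\def\n{\mathbf{n}}
\DeclareMathOperator{\corr}{cor}

\begin{document}

\title{Over-independence without mixing, and Ces\`aro under-independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two questions left open by Adams, Bergelson and Sun on the sign of $\mu(A\cap T^nA)-\mu(A)^2$. We answer one completely, and the other for the generic transformation and for many classical ones.
\begin{itemize}
\item (OI sets) A weakly mixing system has sets of every measure in $(0,1)$ with $\mu(A\cap T^nA)>\mu(A)^2$ for all $n$, unless it has self-joinings singular to the product with arbitrarily small maximal correlation.
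\item (Multiple OI sets) The generic transformation and Chacon's transformation have, for each $d$, sets of every measure in $(0,1)$ with
$$\mu(A\cap T^{n_1}A\cap\dots\cap T^{n_d}A)>\mu(A)^{d+1}\quad\text{for all }n_1,\dots,n_d\in\Z.$$
\item (Ces\`aro UI sets) Every free ergodic system has, for each $M\geq1$, a set of measure $1/2$ with
$$\frac1N\sum_{n=M}^{M+N-1}\mu(A\cap T^nA)<\mu(A)^2\quad\text{for all }N\geq1.$$
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{system} $(X,\mathcal B,\mu,T)$ we mean an invertible measure preserving transformation of a nontrivial standard probability space. Ergodicity, weak mixing and mixing each say that $\mu(A\cap T^nA)$ tends to $\mu(A)^2$: on average, along a set of density one, and in the usual sense. Bergelson \cite{B} asked whether, in a mixing system, $A$ can be chosen so that this sequence stays on one side of its limit. Following \cite{ABS}, we call $A$ \emph{over-independent} (OI) if $\mu(A\cap T^nA)>\mu(A)^2$ for all $n$, and \emph{under-independent} (UI) if the opposite strict inequality holds for all $n\ne0$.

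Boshernitzan, Frantzikinakis and Wierdl \cite{BFW} proved that ergodic systems of positive entropy have sets of both kinds, and that systems with singular spectrum have no UI sets. Adams \cite{A} proved that every mixing system has an OI set. The analogue for $L^2$ functions is due to Badea and M\"uller \cite{BM}. Adams, Bergelson and Sun \cite{ABS} then treated weakly mixing and ergodic systems, and left two questions open.

\subsection{Over-independence for weakly mixing systems}
In a weakly mixing system, \cite{ABS} gives over-independence for a set of $n$ of density one. Whether the exceptional set can be removed was asked in \cite[Problem 1]{BFW}, in \cite{A}, and in \cite[Question 1.6]{ABS}.

\begin{ques}\label{q1}
Does every weakly mixing system have an OI set?
\end{ques}

Adams \cite{A} built a rigid weakly mixing example by constructing the transformation and the set together. We give a criterion that applies to a transformation given in advance.

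Write $Tf=f\circ T$ and $\Theta f=\int f\,d\mu$. A self-joining $\lambda$ corresponds to a Markov operator $V$ commuting with $T$, through $\langle Vf,g\rangle=\int\overline{g(x)}f(y)\,d\lambda$. The product measure $\pi$ corresponds to $\Theta$, and the law $\Delta_n$ of $(x,T^nx)$ corresponds to $T^n$. The \emph{maximal correlation} of $\lambda$ is $\corr(\lambda)=\|V-\Theta\|$. We call $\lambda$ \emph{singular} if $\lambda\perp\pi$. If $T$ is weakly mixing, then $\pi$ is ergodic, so each $\lambda\neq\pi$ can be written uniquely as
\begin{equation}\label{dec}
\lambda=\kappa\pi+(1-\kappa)\lambda',\qquad 0\le\kappa<1,\quad\lambda'\text{ a singular self-joining}.
\end{equation}
Let $\W$ be the smallest closed convex set of self-joinings that contains all $\Delta_n$ and is stable under $\lambda\mapsto\lambda'$.

\begin{thm}[Existence of OI sets]\label{t1}
Let $T$ be weakly mixing, and suppose that
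\begin{equation}\label{rho}
\rho:=\inf\{\corr(\lambda)\colon\lambda\in\W\text{ is singular}\}>0.
\end{equation}
Then for every $\alpha\in(0,1)$ there is an OI set of measure $\alpha$.
\end{thm}

Mixing systems have $\rho=1$, so this contains Adams' theorem. Condition \eqref{rho} also follows from the weak limits that are commonly used to prove weak mixing. We say that $V$ \emph{dominates} $V'$ if $V-V'$ preserves nonnegative functions.

\begin{thm}\label{t2}
Let $T$ be weakly mixing. Suppose that for some $a>0$, a weak limit of powers of $T$ dominates one of the following operators:
\begin{itemize}
\item[(i)] $a(T^k+T^{k'})$, where $k\neq k'$;
\item[(ii)] $a(T^k+\Theta)$;
\item[(iii)] $a\int T_t\,dP(t)$, where $(T_t)$ is a measure preserving flow with $T_1=T$, and $P$ is a probability measure on $\mathbb R$ other than a point mass.
\end{itemize}
Then \eqref{rho} holds, and so $T$ has OI sets of every measure in $(0,1)$.
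\end{thm}

\begin{rem}
We do not settle Question \ref{q1} in full. OI sets lift from factors, so by Theorem \ref{t1} a counterexample must have $\rho=0$ in every nontrivial factor. The value $\rho=0$ does occur, for instance in Gaussian--Kronecker systems. There nonnegative correlations are available for another reason, from even functions of the Gaussian variables.
\end{rem}

\subsection{Over-independence of higher orders}
The higher order results of \cite{ABS} concern one pattern $(c_{1,n},\dots,c_{d,n})$ at a time, and either assume multiple mixing or discard a set of $n$ of density zero. The next theorem treats all patterns at once, with no exceptions.

\begin{thm}[Existence of multiple OI sets]\label{t3}
Let $T$ be weakly mixing. Suppose that some weak limit of its powers is a convex combination $\kappa\Theta+\sum_{k\geq0}a_kT^k$ with at least two nonzero coefficients. Then for all $d\in\N$ and $\alpha\in(0,1)$ there is a set $A$ of measure $\alpha$ such that
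$$\mu(A\cap T^{n_1}A\cap\dots\cap T^{n_d}A)>\mu(A)^{d+1}\quad\text{for all }n_1,\dots,n_d\in\Z.$$
Moreover, $\lambda(A^{d+1})\geq\mu(A)^{d+1}$ for every self-joining $\lambda$ of order $d+1$.
\end{thm}

\begin{cor}\label{c}
The conclusion of Theorem \ref{t3} holds for the generic transformation. It also holds for every weakly mixing rank-one transformation with bounded cutting and spacer parameters, such as Chacon's. In addition, OI sets of every measure in $(0,1)$ exist for:
\begin{itemize}
\item[(a)] almost every exchange of $m$ intervals in reversed order, for odd $m\geq3$;
\item[(b)] time-one maps of von Neumann flows, that is, special flows over irrational rotations under piecewise $C^1$ roofs that are bounded away from zero and have nonzero sum of jumps;
\item[(c)] systems that are both partially mixing and partially rigid;
\item[(d)] weakly mixing systems with minimal self-joinings, and mixing systems.
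\end{itemize}
\end{cor}

\subsection{Under-independence for ergodic systems}
A system is \emph{free} if $T^n\neq id$ for all $n\ne0$. It is shown in \cite{ABS} that if $0<\mu(A)<1$, then $\frac1N\sum_{n=0}^{N-1}\mu(A\cap T^nA)>\mu(A)^2$ for infinitely many $N$. What happens when the sum starts at $M\geq1$ is the open part of \cite[Question 1.7]{ABS}. The outcome is the opposite, in every system.

\begin{thm}[Existence of Ces\`aro UI sets]\label{t4}
For every free ergodic system and every $M\geq1$, there is a set $A$ with $\mu(A)=1/2$ such that
$$\frac1N\sum_{n=M}^{M+N-1}\mu(A\cap T^nA)<\mu(A)^2\quad\text{for all }N\geq1.$$
\end{thm}

\subsection{Organization of the paper}
Section \ref{s2} constructs OI sets. The idea of repairing errors with ever smaller almost invariant pieces comes from \cite{A}; see also \cite{BM}. Under mixing, each repair concerns finitely many $n$. Here it must work on a compact set of joinings, and we find it by a minimax argument. Section \ref{s3} deduces Theorems \ref{t1}, \ref{t2} and \ref{t3}. The use of non-ergodic weak limits to restrict joinings is in the spirit of Fr\k{a}czek and Lema\'nczyk \cite{FL} and Ryzhikov \cite{R}. Section \ref{s4}, which can be read on its own, proves Theorem \ref{t4}.

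We twice use McDiarmid's inequality. It says that if a function of $m$ independent variables changes by at most $c$ when one variable is changed, then it deviates from its mean by more than $t$ with probability at most $2\exp(-2t^2/(mc^2))$.

\section{Existence of over-independent sets}\label{s2}

In Sections \ref{s2} and \ref{s3}, $T$ is weakly mixing. Let $L^2_0$ be the space of real $L^2$ functions of mean zero, and let $\sigma_g$ be the spectral measure of $g$ on $\mathbb R/\Z$. We call $g$ \emph{$\eta$-slow} if $\sigma_g$ is carried by $[-\eta,\eta]$. In that case $\|T^ng-g\|_2=O(|n|\eta\|g\|_2)$.

Let $\J_r$ be the compact convex set of self-joinings of order $r$, with convergence on measurable rectangles. We again write $\pi$ for the product measure, and \eqref{dec} remains valid. A joining is singular if and only if almost all its ergodic components differ from $\pi$. For $\n\in\Z^{r-1}$, let $\Delta_\n$ be the law of $(x,T^{n_1}x,\dots,T^{n_{r-1}}x)$. For bounded real $f$ and for $g\in L^2_0$, put
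$$D_f(\lambda)=\int f^{\otimes r}\,d\lambda-\Bigl(\int f\,d\mu\Bigr)^r,\qquad Q_g(\lambda)=\sum_{i<j}\int g(x_i)g(x_j)\,d\lambda.$$
These are continuous affine functions of $\lambda$ that vanish at $\pi$.

\begin{prop}\label{p}
Suppose that $T$ has zero entropy. Let $\J$ be either $\W$ (with $r=2$) or $\J_r$. Suppose that there is $\beta>0$ with the following property.
\begin{itemize}
\item[(C)] For every $\eta>0$ there is a family $\mathcal G$ of $\eta$-slow unit vectors in $L^2_0$ such that $\{Q_g|_\J\colon g\in\mathcal G\}$ is convex, and $\sup_{g\in\mathcal G}Q_g(\lambda)>\beta$ for every singular $\lambda\in\J$.
\end{itemize}
Then for every $\alpha\in(0,1)$ there is a set $A$ of measure $\alpha$ with $D_{1_A}\geq0$ on $\J$ and $D_{1_A}(\Delta_\n)>0$ for all $\n$.
\end{prop}

The proof alternates two operations. One reduces the negative part of $D_f$ by a uniformly small change of $f$. The other moves $f$ towards an indicator function at almost no cost in $D_f$.

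\subsection{Correcting a function}
We first make slow functions bounded, with a bound that does not depend on the function.

\begin{lem}\label{flat}
Let $0<\theta<1$ and $0<\eta<1/4$, and let $g\in L^2_0$ be an $\eta$-slow unit vector. There is a $2\eta$-slow $z\in L^2_0$ such that
$$\|z\|_\infty\le24/\theta,\qquad 1-\theta\le\|z\|_2\le1,\qquad |Q_z-Q_g|\le r^2\theta\ \text{ on }\J_r.$$
\end{lem}

\begin{proof}
Choose a bounded $g'\in L^2_0$ with $\|g'\|_2\le1$ and $\|g-g'\|_2\le\theta/2$. Write $e^{iR\sin t}=\sum_kc_ke^{ikt}$. The $c_k$ are real and absolutely summable, $\sum c_k^2=1$, and $\max|c_k|\to0$ as $R\to\infty$. Fix $R$ with $\|g'\|_4^4\sum c_k^4<1$. The operators $U_n=\sum_kc_kT^{kn}$ are unitary.

Furstenberg's theorem for weakly mixing systems \cite{F} says that for bounded $f_j$ and distinct integers $k_j$, the Ces\`aro limit of $\int\prod_jT^{k_jn}f_j$ is $\prod_j\int f_j$. Hence, if $\xi_k$ are independent copies of $g'$, the Ces\`aro limit of $\int(U_ng')^4$ is
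$$\mathbb E\Bigl(\sum c_k\xi_k\Bigr)^4\le3+\|g'\|_4^4\sum c_k^4<4.$$
Fix $n$ with $\int(U_ng')^4\le4$, and let $h$ be $U_ng'$ truncated at $\pm4/\theta$. Then $\|h\|_2\le1$ and $\|h-U_ng\|_2\le\theta$.

Let $\phi$ be the trapezoidal function that equals $1$ on $[-\eta,\eta]$ and vanishes outside $[-2\eta,2\eta]$. Its Fourier coefficients have $\ell^1$ norm at most $3$. Put $z=\phi(T)(h-\int h)$. Then $z$ is $2\eta$-slow and $\|z\|_\infty\le24/\theta$. The map $h\mapsto z$ is an $L^2$ contraction fixing $U_ng$, so $\|z\|_2\le1$ and $\|z-U_ng\|_2\le\theta$. Finally, $Q_{U_ng}=Q_g$, because $U_n$ commutes with the Markov operator of every self-joining.
\end{proof}

\begin{lem}\label{fix}
Assume (C) and fix $\alpha\in(0,1)$. There are $C,\e^*>0$ with the following property. Let $0<\e\le\e^*$ and $N\in\N$, and let $f\colon X\to[0,1]$ satisfy $\int f=\alpha$ and $D_f\geq-\e$ on $\J$. Then there is $f'$ with $\int f'=\alpha$ and $\|f'-f\|_\infty\le C\sqrt\e$ such that
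$$D_{f'}\geq-\e/8\ \text{ on }\J,\qquad D_{f'}(\Delta_\n)\geq D_f(\Delta_\n)+2\e\ \text{ for }|\n|\le N.$$
\end{lem}

\begin{proof}
Put $K=\max(4,1/\beta)$. Take $\eta$ small and $\mathcal G$ as in (C). If $\lambda\in\J$ is singular, then some $g\in\mathcal G$ satisfies $(D_f+K\e Q_g)(\lambda)\geq0$. By \eqref{dec}, the same is true of every $\lambda\in\J$.

Fan's minimax theorem \cite{Fan} allows one to interchange $\min_\lambda$ and $\sup_q$ for a separately affine function on a product of convex sets, provided that $\lambda$ ranges over a compact set and the function is continuous in $\lambda$. It gives a single $g\in\mathcal G$ with $D_f+K\e Q_g\geq-\e/50$ on all of $\J$. Apply Lemma \ref{flat} with $\theta=1/(50Kr^2)$. We obtain a $2\eta$-slow $z\in L^2_0$ with
\begin{equation}\label{mm}
\|z\|_\infty\le24/\theta,\qquad\|z\|_2^2\geq0.9,\qquad D_f+K\e Q_z\geq-\e/20\ \text{ on }\J.
\end{equation}
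Below, $o(1)$ refers to $\eta\to0$ with $f,\e,N$ fixed, and is uniform in $\lambda$. The constants in $O(\cdot)$ depend only on $\alpha,\beta,r$.

\emph{The case $r=2$.} Put $f'=f+\sqrt{K\e}\,z$. The Markov operator of a self-joining commutes with the spectral projections of $T$. So the cross terms in $D_{f'}$ are bounded by $2\sqrt{K\e}\,\sigma_{f-\alpha}([-2\eta,2\eta])^{1/2}=o(1)$. Thus $D_{f'}=D_f+K\e Q_z+o(1)$. Also $Q_z(\Delta_n)=\|z\|_2^2+o(1)$ for $|n|\le N$. Both inequalities follow for small $\eta$.

\emph{The case $r\geq3$, where $\J=\J_r$.} Put $t=\sqrt{K\e/\alpha^r}$ and $w=1+tz$. As above, $\int fw=\alpha+o(1)$. Let $f'$ be $fw$ plus the constant that makes its mean $\alpha$. Then $\|f'-f\|_\infty=O(\sqrt\e)$. With $F=f^{\otimes r}-\alpha^r$, we have
$$D_{f'}(\lambda)=\alpha^r\Bigl(\int w^{\otimes r}d\lambda-1\Bigr)+\int Fw^{\otimes r}d\lambda+o(1).$$
The first term equals $K\e Q_z(\lambda)+O(\e^{3/2})$.

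For the second term, take $\delta=O(\sqrt\e)$, independent of $\eta$, with $|w^{\otimes r}-1|\le\delta<1$. Put $\lambda^*=(w^{\otimes r}-1+\delta)\lambda$, so that $0\le\lambda^*\le2\delta\lambda$ and
$$\int Fw^{\otimes r}d\lambda=(1-\delta)D_f(\lambda)+\int F\,d\lambda^*.$$
Let $\eta\to0$, with $\lambda$ varying arbitrarily. Since $z$ is slow, every limit point of $\lambda^*$ is invariant. Its marginals are at most $2\delta\mu$, so by ergodicity it equals $c\tilde\lambda$ with $\tilde\lambda\in\J_r$ and $0\le c\le2\delta$. As $D_f(\tilde\lambda)\geq-\e$, we get $\int F\,d\lambda^*\geq-2\delta\e-o(1)$. Therefore
$$D_{f'}\geq(1-\delta)(D_f+K\e Q_z)-O(\e^{3/2})-o(1).$$
By \eqref{mm}, this is at least $-\e/8$ if $\e^*$, and then $\eta$, are small.

Now let $|\n|\le N$ and $P=f\prod_iT^{n_i}f$. The functions $w$ and $w^r$ are bounded and asymptotically invariant, so the mean ergodic theorem gives
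$$\int(fw)^{\otimes r}d\Delta_\n=\int Pw^r+o(1)=\int P\int w^r+o(1).$$
Here $\int P\geq\alpha^r-\e$ and $\int w^r\geq(\int w^2)^{r/2}\geq1+0.9t^2$. If $\e^*\le\alpha^r/4$, it follows that $D_{f'}(\Delta_\n)\geq D_f(\Delta_\n)+2.7\e-o(1)$.
\end{proof}

\subsection{Rounding a function}

\begin{lem}\label{round}
Suppose that $T$ has zero entropy. Let $0\le a<b\le1$, $f\colon X\to[a,b]$ and $\gamma>0$. There is $f'\colon X\to\{a,b\}$ such that $\int f'=\int f$,
$$D_{f'}\geq D_f-\gamma\ \text{ on }\J_r,\qquad\|f'-f\|_1\le2\int\operatorname{dist}(f,\{a,b\})\,d\mu+\gamma.$$
\end{lem}

\begin{proof}
It suffices to obtain all three conclusions up to errors $O(\gamma)$, with constants depending on $a,b,r$. Indeed, the mean can then be corrected on a set of measure $O(\gamma)$, and $\gamma$ is arbitrary. In particular, we may assume that $f$ takes finitely many values.

For $p\in[a,b]$ and $\xi$ uniform in $[0,1]$, let $R(p,\xi)=b$ if $\xi<(p-a)/(b-a)$, and $R(p,\xi)=a$ otherwise. Then $\mathbb ER=p$ and $\mathbb E|R-p|\le2\operatorname{dist}(p,\{a,b\})$. Each $R(p,\cdot)$ is nonnegative and nonincreasing. So for independent uniform variables $\xi_i$, and indices $i_j$ that need not be distinct,
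\begin{equation}\label{cheb}
\mathbb E\prod_jR(p_j,\xi_{i_j})\geq\prod_jp_j.
\end{equation}

For large $h$ there is a Rohlin tower of height $h$ and measure greater than $1-\gamma$ whose base points have only $e^{o(h)}$ different names $(f(T^ix))_{0\le i<h}$. To obtain it, take a tower whose base is independent of the partition into names, and discard the columns that are atypical for the Shannon--McMillan theorem. Put $f'(x)=R(f(x),\xi_i)$ on level $i$, and $f'=a$ off the tower.

Consider $r$ of these names $p^1,\dots,p^r$, and integers $i_j,m\geq0$ with $i_j+m\le h$. By \eqref{cheb}, the sum
\begin{equation}\label{sum}
\sum_{s=0}^{m-1}\Bigl(\prod_{j=1}^rR(p^j_{i_j+s},\xi_{i_j+s})-\prod_{j=1}^rp^j_{i_j+s}\Bigr)
\end{equation}
has nonnegative mean. Each $\xi_i$ affects at most $r$ of its terms, so it is below $-\gamma h$ with probability at most $2e^{-2\gamma^2h/r^2}$. There are $e^{o(h)}$ such sums. Similarly, the sums of $f'-f$ and of $|f'-f|$ along any one name are within $\gamma h$ of their means, except with exponentially small probability. For large $h$ we can fix the $\xi_i$ so that none of these exceptional events occurs. This gives the assertions on $\int f'$ and $\|f'-f\|_1$.

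Let $\lambda\in\J_r$, and follow the orbit of a typical point $(x_1,\dots,x_r)$. Divide the times at which all coordinates lie in the tower into intervals, beginning a new interval whenever a coordinate is in the base. There are at most $r/h$ intervals per unit time. The sum of $f'^{\otimes r}-f^{\otimes r}$ over each interval has the form \eqref{sum}. Also, some coordinate is off the tower with probability at most $r\gamma$. The ergodic theorem gives $\int f'^{\otimes r}d\lambda\geq\int f^{\otimes r}d\lambda-2r\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p}]
Let $C,\e^*$ be as in Lemma \ref{fix}. Put $\delta_k=2^{-k}\delta_0$ and $\e_k=(\delta_{k+1}/C)^2$, where $0<\delta_0<\min(\alpha,1-\alpha)$ is so small that $\e_0\le\e^*$. We construct functions $f_k\colon X\to\{\delta_k,1-\delta_k\}$ with $\int f_k=\alpha$ and $D_{f_k}\geq-\e_k$ on $\J$.

Lemma \ref{round}, applied to the constant $\alpha$, gives $f_0$. Given $f_k$, apply Lemma \ref{fix} with $\e=\e_k$ and $N=k+1$. The resulting function takes values in $[\delta_{k+1},1-\delta_{k+1}]$, within $\delta_k$ of the endpoints. Round it to these endpoints by Lemma \ref{round} with $\gamma=\e_k/8$, and call the result $f_{k+1}$. Then $D_{f_{k+1}}\geq-\e_k/4=-\e_{k+1}$ on $\J$, and
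$$\|f_{k+1}-f_k\|_1\le3\delta_k+\e_k,\qquad D_{f_{k+1}}(\Delta_\n)\geq D_{f_k}(\Delta_\n)+\e_k\ \text{ for }|\n|\le k.$$
So $f_k$ converges in $L^1$ to the indicator of a set $A$ of measure $\alpha$, and $D_{1_A}\geq0$ on $\J$. Given $\n$, take $k\geq|\n|$. Then $D_{1_A}(\Delta_\n)\geq-\e_k+\sum_{j\geq k}\e_j>0$.
\end{proof}

\section{Self-joinings and weak limits}\label{s3}

\subsection{Proof of Theorem \ref{t1}}
The next lemma turns a correlation of any sign, at any frequency, into a positive correlation at low frequency.

\begin{lem}\label{square}
Let $\lambda\in\J_2$ have Markov operator $V$. Let $u$ be a complex unit vector of mean zero with $|\langle Vu,u\rangle|^2>\beta>0$. Then for every $\eta>0$ there is an $\eta$-slow unit vector $g\in L^2_0$ with $Q_g(\lambda)>\beta$.
\end{lem}

\begin{proof}
Split $u$ into its spectral components on arcs of length at most $\eta/2$. Since $V$ commutes with the spectral projections, one of the components satisfies the hypothesis after normalization. Approximate it by a bounded function of mean zero. Then apply $\phi(T)$, where $\phi$ is smooth, equals $1$ on that arc, and is supported in an arc $I$ of length $\eta$. We may thus assume that $u$ is bounded and that $\sigma_u$ is carried by $I$.

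Put $h_m=\bar u\,T^mu$. The spectrum of a product of bounded functions lies in the sum of their spectra. So $\sigma_{h_m}$ is carried by $I-I$, and $h_m$ is $\eta$-slow. With $F(x,y)=\overline{u(x)}u(y)$, we have
$$\langle Vh_m,h_m\rangle=\int\bar F\cdot F\circ(T\times T)^m\,d\lambda.$$
By the mean ergodic theorem, the Ces\`aro limit of this sequence is at least $|\int F\,d\lambda|^2>\beta$. The Ces\`aro limit of $\|h_m\|_2^2$ is $1$ by ergodicity, and that of $|\int h_m|^2$ is $0$ by weak mixing. Hence for some $m$, the function $h=h_m-\int h_m$ satisfies $\operatorname{Re}\langle Vh,h\rangle>\beta\|h\|_2^2$. Either its real part or its imaginary part, once normalized, is the required $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose first that $T$ has zero entropy. We verify (C) for $\J=\W$, with $\beta=\rho^2/2$ and with $\mathcal G$ the set of all $\eta$-slow unit vectors in $L^2_0$.

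Consider the self-joinings whose operators lie in the von Neumann algebra generated by $T$. They form a closed convex set that contains all $\Delta_n$ and $\pi$, and is stable under $\lambda\mapsto\lambda'$. So the operator of each $\lambda\in\W$ is $v(T)$ for a bounded Borel function $v$. It is normal, so $\corr(\lambda)=\sup|\langle v(T)u,u\rangle|$, the supremum being over complex unit vectors of mean zero. Lemma \ref{square} now gives the second requirement in (C).

Since $Q_g(\lambda)=\int v\,d\sigma_g$, it remains to show that $\{\sigma_g\colon g\in\mathcal G\}$ is convex. Let $\sigma=p\sigma_{g_1}+(1-p)\sigma_{g_2}$ with $0<p<1$. Put $\psi=d\sigma_{g_1}/d\sigma$, $a_1=1_{\{\psi>0\}}\psi^{-1/2}$ and $a_2=1_{\{\psi=0\}}\sqrt{1-p}$. These functions are real and even, and $a_i\in L^2(\sigma_{g_i})$. Hence $g=a_1(T)g_1+a_2(T)g_2$ belongs to $\mathcal G$, and $\sigma_g=\sigma$. Proposition \ref{p} now applies.

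Suppose next that $T$ has positive entropy, a case treated in \cite{BFW} apart from the prescribed measure. By Sinai's theorem there is a nonconstant $\xi\colon X\to\{0,1\}$ such that the $T^n\xi$ are independent. The sum $S=\sum_{n\geq0}(2/3)^nT^n\xi$ has a continuous law, so $A=\{S>t\}$ has measure $\alpha$ for some $t$. With any one term removed, the sum still has an interval as its support. Thus $A$ is an increasing event that depends nontrivially on every $T^n\xi$ with $n\geq0$. Condition on a variable on which both $A$ and $T^nA$ depend, and apply Harris' inequality to the others. This gives $\mu(A\cap T^nA)>\alpha^2$.
\end{proof}

\subsection{Proofs of Theorems \ref{t2} and \ref{t3}}
Suppose that $\Delta_{n_l}\to\nu$. For a finite union of rectangles $R\subseteq X^2$, put $R[l]=\{x\colon(x,T^{n_l}x)\in R\}$. We say that sets $Y_l\subseteq X$ \emph{represent} a set $E\subseteq X^2$ if
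$$\mu(Y_l\triangle R[l])\to\nu(E\triangle R)\quad\text{for every such }R.$$
Representing sets exist: choose $R_j$ with $\nu(E\triangle R_j)\to0$, and put $Y_l=R_{j(l)}[l]$ with $j(l)\to\infty$ slowly enough. Clearly $\mu(Y_l)\to\nu(E)$, and disjoint sets have asymptotically disjoint representatives. If $E$ is $T\times T$-invariant, then $\mu(Y_l\triangle T^{-1}Y_l)\to0$.

\begin{lem}\label{mark}
Let $Y_l,Y_l'$ represent invariant sets $E,E'$ of one of the following kinds:
\begin{itemize}
\item[(i)] $E$ and $E'$ are the graphs of $T^k$ and $T^{k'}$, with $k\ne k'$;
\item[(ii)] $E$ is the graph of $T^k$, and $\nu|_{E'}$ is a multiple of $\pi$;
\item[(iii)] $T=T_1$ for a flow $(T_t)$, and $E,E'$ are the unions of the graphs of $T_t$ over two disjoint compact sets of times.
\end{itemize}
Then $\lambda(Y_l\times Y_l')\to0$ for every singular $\lambda\in\J_2$.
\end{lem}

\begin{proof}
By dominated convergence, it suffices to show that an ergodic $\lambda$ with $\lambda(Y_l\times Y_l')\to c>0$ along a subsequence must be $\pi$. Pass to a further subsequence along which the law of $(x,y,T^{n_l}x,T^{n_l}y)$ under $\lambda$ converges to some $\Lambda\in\J_4$, with coordinates $(x,y,x',y')$. The set
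$$G=\{(x,x')\in E,\ (y,y')\in E'\}$$
is invariant, and approximation by rectangles gives $\Lambda(G)=c$. Under $\Lambda_G=\Lambda(\,\cdot\mid G)$, the laws of $(x,y)$ and $(x',y')$ are invariant and absolutely continuous with respect to $\lambda$. So both equal $\lambda$.

In case (i), $\lambda$ is therefore invariant under $T^k\times T^{k'}$, and hence under $id\times T^{k'-k}$. Since $T^{k'-k}$ is ergodic, $\lambda=\pi$.

In case (ii), for bounded $f,g,h$ we have
$$\int f(x)g(y)h(y')\,d\Lambda=\lim_l\int\mathbb E_\lambda(f(x)\mid y)\,g(y)h(T^{n_l}y)\,d\mu(y)=\int\mathbb E_\lambda(f(x)\mid y)\,g(y)h(y')\,d\nu.$$
So the law of $(x,y,y')$, restricted to $\{(y,y')\in E'\}$, is a multiple of $\lambda\times\mu$. This measure is ergodic because $T$ is weakly mixing. Hence $(x,y,y')$ has law $\lambda\times\mu$ under $\Lambda_G$ as well. Then $(x',y')=(T^kx,y')$ has law $\pi$, and $\lambda=\pi$.

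In case (iii), the flow is essentially free. On $G$ we thus have $x'=T_sx$ and $y'=T_{s'}y$ for invariant functions $s\ne s'$. On a typical ergodic component of $\Lambda_G$ these are constant, and both pairs still have law $\lambda$. So $\lambda$ is invariant under $T_s\times T_{s'}$ and under $T_1\times T_1$. For $f,g\in L^2_0$, the continuous function $(a,b)\mapsto\int T_af\otimes T_bg\,d\lambda$ is then periodic under a lattice in $\mathbb R^2$. Consequently $n\mapsto\int T^nf\otimes g\,d\lambda$ is almost periodic. By weak mixing it tends to $0$ in density, so it vanishes identically. Again $\lambda=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
In each case there are sets $E,E'$ of positive $\nu$-measure as in Lemma \ref{mark}. In case (ii), take for $E'$ an invariant set that carries $\pi$ and is null for the singular part of $\nu$. For every singular $\lambda$, the covariance of $1_{Y_l}(x)$ and $1_{Y_l'}(y)$ tends to $-\nu(E)\nu(E')$. Hence $\corr(\lambda)\geq\nu(E)\nu(E')$.
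\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $r=d+1$ and $\nu=\kappa\pi+\sum a_k\Delta_k=\lim\Delta_{n_l}$. Necessarily $|n_l|\to\infty$, so the limit operator vanishes on the absolutely continuous part of the spectrum. The nonzero power series $\sum a_kz^k$ vanishes only on a Lebesgue null subset of the circle. So $T$ has singular spectrum, and in particular zero entropy. By Host's theorem \cite{H}, a pairwise independent self-joining of a weakly mixing system with singular spectrum is the product measure.

Choose $k$ with $0<a_k<1$, and let $Y_l$ represent the graph of $T^k$. The complement of this graph is, modulo $\nu$, a countable union of sets $E'$ as in Lemma \ref{mark}(i) and (ii). Hence $\lambda(Y_l\times Y_l^c)\to0$ for every singular $\lambda\in\J_2$. If $m_l$ is $1_{Y_l}-\mu(Y_l)$ normalized in $L^2$, then $\int m_l\otimes m_l\,d\lambda\to1$ for these $\lambda$.

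Let $\lambda\in\J_r$ be ergodic and different from $\pi$. Its two-dimensional marginals are ergodic, so each is either the product or singular. By Host's theorem at least one is singular. Therefore
\begin{equation}\label{lim}
\lim_lQ_{m_l}(\lambda)\geq1.
\end{equation}
By ergodic decomposition, \eqref{lim} holds for all singular $\lambda\in\J_r$.

The measures $\sigma_{m_l}$ have no atom at $0$ and tend to the point mass at $0$. Given $\eta$, pass to a subsequence for which there are disjoint symmetric sets $I_l\subseteq[-\eta,\eta]$ with $\sigma_{m_l}(I_l)\to1$. Replace $m_l$ by its normalized spectral projection on $I_l$, which preserves \eqref{lim}. Let $\mathcal G$ consist of the finite sums $g=\sum\sqrt{p_l}\,m_l$ with $p_l\geq0$ and $\sum p_l=1$. The spectra are disjoint, so $Q_g=\sum p_lQ_{m_l}$. Thus (C) holds for $\J_r$ with $\beta=1/2$, and Proposition \ref{p} applies.
\end{proof}

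\begin{proof}[Proof of Corollary \ref{c}]
The generic transformation is weakly mixing and has $\frac12(I+\Theta)$ as a weak limit of its powers \cite{S,R}.

For a bounded rank-one construction with heights $h_n$, the limit points of $T^{-h_n}$ are the operators $\sum_{k\geq0}a_kT^k$, where $(a_k)$ is a limit law of the number of spacers following the $n$th tower \cite{ELR}. Suppose that all these laws are point masses. By boundedness, for all large $n$ the gaps between copies of the $n$th tower inside the $(n+2)$nd are then equal. By induction all gaps between copies of the $n$th tower are equal, so $T$ is not weakly mixing. Hence Theorem \ref{t3} applies in the weakly mixing case.

The systems in (a) and (b) are weakly mixing, and weak limits as in Theorem \ref{t2}(i) and (iii) are constructed in \cite{BF} and \cite{FL} respectively. For a flow, replacing the times by their integer parts only translates $P$, after passing to a subsequence. In (c), a weak limit along a partial rigidity sequence satisfies Theorem \ref{t2}(ii). In (d), every member of $\W$ has the form $\kappa\pi+\sum_{k\in\Z}a_k\Delta_k$. The singular ones have $\kappa=0$, and almost invariant sets from Rohlin's lemma show that their maximal correlation is $1$.
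\end{proof}

\section{Existence of Ces\`aro under-independent sets}\label{s4}

We now prove Theorem \ref{t4}. Put $B_N(a,b)=\sum_{n=M}^{M+N-1}\int a\,T^nb\,d\mu$. We shall construct $f\colon X\to\{\pm1\}$ with $\int f=0$ and $B_N(f,f)<0$ for all $N\geq1$, and take $A=\{f=1\}$. If $b=Tv-v$, telescoping gives
\begin{equation}\label{tel}
\begin{gathered}
B_N(a,b)=\int a\,(T^{M+N}v-T^Mv),\\
\max\bigl(|B_N(a,b)|,|B_N(b,a)|\bigr)\le\|v\|_\infty\|T^Na-a\|_1.
\end{gathered}
\end{equation}
We cut orbits into tiles and write a random word of sum zero on each tile. This makes $B_N$ negative, in proportion to the measure of the tiles that $T^N$ fails to match. A tile of odd length needs one extra sign, and we choose these signs so that their effect is a small multiple of the same measure.

\subsection{Tiles and extra signs}
Let $H$ be a large integer, to be fixed later. There is a set $D$ of positive measure whose return time is at least $2H$ and is unbounded. Indeed, take the base $D'$ of a Rohlin tower of height $2H$ and remove $\bigcup_k\bigcup_{0\le i<k}T^iE_k$, where $\mu(E_k)>0$ and $\sum k\mu(E_k)<\mu(D')$.

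For $k\geq1$, let $D_k$ be the set of points of $D$ whose return time to $D$ is at least $2^kH$. Thus $D_1=D$ and $0<\mu(D_k)\le2^{-k}/H$. A \emph{$k$-segment} is a piece of orbit from one visit to $D_k$ up to, but not including, the next. The $1$-segments are called \emph{tiles}. Let $O_k\subseteq D_k$ be the set of first points of $k$-segments of odd length. A $(k+1)$-segment has odd length exactly when it contains an odd number of points of $O_k$.

Define $t_k\colon X\to\{0,\pm1\}$ to be $0$ off $O_k$, and as follows on $O_k$. In each $(k+1)$-segment, group the points of $O_k$ into consecutive pairs, and give each pair the values $1,-1$. A point left over gets the value of $t_{k+1}$ at the first point of the segment. The points for which this rule refers all the way up to level $l$ meet each $l$-segment at most once, so they have measure at most $\mu(D_l)$. The rule therefore terminates almost everywhere.

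Put $s_k=t_k-t_{k+1}$. This function is supported on $D_k$ and has sum zero over each $(k+1)$-segment, with partial sums in $[-2,2]$. Hence
\begin{equation}\label{cob}
t_1=\sum_{k\geq1}s_k\ \text{ in }L^2,\qquad s_k=Tv_k-v_k,\qquad|s_k|,|v_k|\le2.
\end{equation}

The \emph{type} of a tile consists of its length $h$ and the values of all the $t_k$ at its first point. These values vanish when $2^kH>h$, so there are at most $h^2$ types of length $h$.

For $N\geq1$, let $Z_N$ be the set of $x$ such that $x$ and $T^Nx$ do not occupy the same position in tiles of the same type. Both $Z_N$ and $T^NZ_N$ are unions of tiles. Also $\mu(Z_N)>0$, since otherwise $T^ND=D$ and the return time would be bounded. Outside $Z_N$ we have $T^Ns_k=s_k$. As each point of $D_k$ begins a tile of length at least $2^kH$,
\begin{equation}\label{small}
\|T^Ns_k-s_k\|_1\le2\mu(D_k\cap Z_N)+2\mu(D_k\cap T^NZ_N)\le\frac{4\mu(Z_N)}{2^kH}.
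\end{equation}

\subsection{Choice of the words}
Let $L$ be the integer with $3M-3<2L<3M$. Then $L\geq M$. Let $b$ be the word made of $L$ letters $1$ followed by $L$ letters $-1$. We index words from $0$ and extend them by zero to $\Z$. Put
$$U(i)=\sum_{m<i}b(m),\qquad\Gamma(n)=\frac1{2L}\sum_ib(i)U(i+n).$$
The function $\Gamma$ has finite support, and
$$2L\bigl(\Gamma(n+1)-\Gamma(n)\bigr)=\sum_ib(i)b(i+n)=\begin{cases}2L-3|n|,&|n|\le L,\\ \min(|n|-2L,0),&|n|\geq L.\end{cases}$$
This difference is positive for $|n|<M$, negative for $|n|=M$, and nonpositive for $|n|>M$. Therefore
\begin{equation}\label{max}
\Gamma(M)>\Gamma^*:=\max_{n\ne M}\Gamma(n)\geq0.
\end{equation}
This is where $M\geq1$ is needed.

For each type $\tau$, of length $h$, form a word $g_\tau$ of length $h$ as follows. It begins with $b$, followed by a single $0$ if $h$ is odd. Then come as many blocks $\pm b$ as will fit, and the remaining places are filled with pairs $1,-1$. For $0\le i<h$, let $w_\tau(i)$ be the sum of the first $i+M$ letters of the concatenation $g_\tau b$.

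\begin{lem}\label{words}
Let $\e>0$. If $H$ is large enough in terms of $\e$ and $M$, the signs of the blocks can be chosen so that the following hold for every type $\tau$, of length $h$.
\begin{itemize}
\item[(i)] For $|j|<h$,
$$\Bigl|\sum_ig_\tau(i)w_\tau(i+j)-(h-|j|)\Gamma(M+j)\Bigr|\le\e h.$$
\item[(ii)] Let $\tau_p\neq\tau$ be types of lengths $h_p\le h$, and let $[j_p,j_p+h_p)$ be disjoint intervals. Then
$$\Bigl|\sum_{p,i}g_\tau(i)w_{\tau_p}(i-j_p)\Bigr|\le\e h,\qquad\Bigl|\sum_{p,i}w_\tau(i)g_{\tau_p}(i-j_p)\Bigr|\le\e h.$$
\end{itemize}
\end{lem}

\begin{proof}
Choose all the signs independently and uniformly. On a block with sign $\xi$, the letters are $\xi b$ and the partial sums of the word are $\xi U$. So the sum in (i) has mean $(h-|j|)\Gamma(M+j)+O_L(1)$. Conditionally on the words of the other types, the sums in (ii) have mean $O_L(1)$. Changing one sign in $g_\tau$ changes each of these sums by $O_L(1)$. Hence for large $H$, each inequality fails with probability at most $2e^{-ch}$, where $c=c(\e,L)>0$.

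In (ii), only the intervals meeting $[0,h)$ matter. At most two of them are not contained in $[0,h)$, and these can be chosen, with their types, in $h^{O(1)}$ ways. There are at most $h/H$ others. Their endpoints can be chosen in at most $(eH)^{2h/H}$ ways, and their types in at most $\prod h_p^2\le H^{2h/H}$ ways. The total probability of failure is thus at most
$$\sum_{h\geq2H}h^{O(1)}\exp\Bigl(-ch+O\Bigl(\frac{h\log H}H\Bigr)\Bigr),$$
which is less than $1$ for large $H$.
\end{proof}

\subsection{End of the proof}
Put $\e=(\Gamma(M)-\Gamma^*)/7$, and fix $H\geq(8L+32)/\e$ large enough for Lemma \ref{words}. Let $g\colon X\to\{0,\pm1\}$ read $g_\tau$ along each tile of type $\tau$. Put $s=T^{-2L}t_1$ and $f=g+s$. The nonzero values of $s$ lie exactly at the zeros of $g$, so $f=\pm1$.

Each $g_\tau$ has sum zero. So $g=Tu-u$, where $u$ is the partial sum from the start of the tile, and $|u|\le L$. Together with \eqref{cob}, this gives $\int f=0$. Since every word begins with $b$, the function $w=T^Mu$ reads $w_\tau$ along each tile of type $\tau$.

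Fix $N\geq1$ and write $Z=Z_N$. Expand $s=\sum_kT^{-2L}s_k$, and estimate each term of $B_N(f,f)$ that involves $s$ by \eqref{tel}. In a term involving $g$, use $g$ as the coboundary. In a term involving $s_j$ and $s_k$, use the one with the smaller index. By \eqref{cob} and \eqref{small},
\begin{equation}\label{err}
|B_N(f,f)-B_N(g,g)|\le\sum_{k\geq1}(2L+4k)\frac{4\mu(Z)}{2^kH}=\frac{8L+32}H\mu(Z)\le\e\mu(Z).
\end{equation}
Outside $Z$ we have $T^Nw=w$, so \eqref{tel} gives
$$B_N(g,g)=\int_Zg\,T^Nw-\int_Zg\,w.$$
By Lemma \ref{words}(i) with $j=0$, the second integral is at least $(\Gamma(M)-\e)\mu(Z)$.

For the first integral, fix a typical $x$. The orbits of $x$ and $T^Nx$ give two tilings of $\Z$, and $\{n\colon T^nx\in Z\}$ is a union of tiles in each of them. Split the sum of $g\,T^Nw$ over this set into sums over intersections $I\cap I'$, where $I$ is a tile of the first tiling and $I'$ is a tile of the second.

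If $I$ and $I'$ have different types, assign the pair to the longer tile, or to $I$ in case of a tie. By Lemma \ref{words}(ii), the pairs assigned to a tile contribute at most $\e$ times its length. If they have the same type, then $I\ne I'$ by the definition of $Z$. By Lemma \ref{words}(i), such a pair contributes at most $\Gamma^*|I\cap I'|+\e|I|$, and each $I$ belongs to at most two such pairs. Since $\Gamma^*\geq0$, the ergodic theorem gives
$$\int_Zg\,T^Nw\le(\Gamma^*+4\e)\mu(Z).$$
Combining these estimates with \eqref{err}, we obtain
$$B_N(f,f)\le\bigl(\Gamma^*-\Gamma(M)+6\e\bigr)\mu(Z_N)=-\e\mu(Z_N)<0$$
for every $N\geq1$. This proves Theorem \ref{t4}.\qed

\end{document}
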